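\documentclass[11pt]{amsart}
\usepackage{amssymb,booktabs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Sn}{\mathfrak S_n}
\newcommand{\G}{\mathcal G_h}
\newcommand{\E}{\mathcal E}
\newcommand{\bC}{\mathbf C}
\newcommand{\one}{\mathbf 1}
\newcommand{\hs}{\widehat\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\reach}{\rightsquigarrow}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Alt}{Alt}
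\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Permutation module decompositions]{Permutation module decompositions for Hessenberg varieties of near-clique chains and of abelian type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho, Hong and Lee decomposed the cohomology of the permutohedral variety into permutation modules by symmetrizing Bia{\l}ynicki-Birula classes. They conjectured that every regular semisimple Hessenberg variety has a decomposition of this kind. We prove the conjecture, with explicit generators, whenever each block of the associated graph becomes complete after one vertex is deleted. The generators are given by an extension of Chow's rule for erasing marks. For an arbitrary Hessenberg function, we also prove the conjecture in every degree whose irreducible constituents have at most two rows. This settles it for all abelian Hessenberg varieties.
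\end{abstract}

\keywords{Hessenberg varieties, dot action, Bia{\l}ynicki-Birula classes, permutation modules}
\subjclass[2020]{Primary 14M15; Secondary 05E05, 05E10}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\emph{Hessenberg varieties} are subvarieties of the flag variety whose systematic study goes back to De Mari, Procesi and Shayman \cite{DPS}. This paper is about the regular semisimple ones of type $A$. Let $S=\diag(c_1,\dots,c_n)$ have distinct eigenvalues, and let $h\colon[n]\to[n]$ be nondecreasing. As in \cite{CHL2}, we assume throughout that $h(i)>i$ for $i<n$. The variety
\[
X=\Hess(S,h)=\{V_1\subset\dots\subset V_n=\C^n\mid \dim V_i=i,\ SV_i\subset V_{h(i)}\text{ for all }i\}
\]
is smooth and irreducible. Its cohomology, always taken with complex coefficients, carries Tymoczko's \emph{dot action} of the symmetric group $\Sn$ \cite{Ty}.

A \emph{tabloid} is an ordered partition of $[n]$ into sets, called its rows, which we allow to be empty. The \emph{permutation module} $M^\lambda$ is spanned by the tabloids whose row sizes are given by $\lambda$. Let $G_h$ be the graph on $[n]$ with an edge $\{j,i\}$ whenever $j<i\le h(j)$. Shareshian and Wachs \cite{SW} predicted that its chromatic quasisymmetric function $X_{G_h}$ determines the dot action. Brosnan and Chow, and Guay-Paquet, confirmed this.

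\begin{theorem}[\cite{BC,GP}]\label{thm:BC}
We have $\sum_k \operatorname{ch}H^{2k}(X)\,t^k=\omega X_{G_h}(\mathbf x,t)$, where $\operatorname{ch}$ is the Frobenius characteristic and $\omega$ is the standard involution on symmetric functions.
\end{theorem}

Hikita \cite{Hi} proved that $X_{G_h}(\mathbf x,1)$ is $e$-positive, and the recent preprint \cite{OA} proves $e$-positivity in each degree. So $H^{2k}(X)$ is abstractly isomorphic to a sum of permutation modules. These results concern characters, and they do not relate the summands to the geometry of $X$. Stembridge \cite{Ste} had asked for such a relation for the permutohedral variety, where $G_h$ is a path.

Cho, Hong and Lee \cite{CHL1} answered his question using the classes $\sigma_w$, $w\in\Sn$, of the closures of the Bia{\l}ynicki-Birula cells. Write $M(\sigma)=\C\Sn\cdot\sigma$, and put
\[
\G=\{w\in\Sn\mid w^{-1}(w(j)+1)\le h(j)\text{ whenever }w(j)<n\},\qquad
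\G^k=\{w\in\G\mid\sigma_w\in H^{2k}(X)\}.
\]
For the permutohedral variety, they symmetrized the classes $\sigma_w$, $w\in\G^k$, according to Chow's rule for \emph{erasing marks}. The resulting classes generate permutation modules with direct sum $H^{2k}(X)$. They later proposed the same for every $h$.

\begin{conjecture}[{\cite[Conjecture 1.3]{CHL2}}]\label{conj}
There are classes $\hs_w\in M(\sigma_w)$, $w\in\G^k$, such that each $M(\hs_w)$ is a permutation module and
$H^{2k}(X)=\bigoplus_{w\in\G^k}M(\hs_w)$.
\end{conjecture}

Besides paths, the conjecture is known for $k=1$ \cite{CHL2}. Cho and Park \cite{CP} recently proved it for lollipop graphs, which consist of one clique with a path attached. Other explicit permutation bases or submodules are constructed in \cite{HPT,Sal}.

Our first theorem allows any number of cliques, of any sizes, and allows each of them to lose edges at one vertex. We call $G_h$ a \emph{near-clique chain} if each of its blocks becomes complete after one vertex is deleted. Paths and lollipops are examples. So are the melting lollipops of \cite{HNY} and the $K$-chains and almost-$K$-chains of \cite{Tom}.

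\begin{thmx}[Theorem~\ref{thm:main}]\label{thmA}
Conjecture~\ref{conj} holds in all degrees when $G_h$ is a near-clique chain. Each $\hs_w$ is an explicit sum of translates of $\sigma_w$. The orbits of the corresponding equivariant classes form a basis of the equivariant cohomology.
\end{thmx}

Our second theorem puts no restriction on the blocks.

\begin{thmx}[Theorem~\ref{thm:two} and Corollary~\ref{cor:two}]\label{thmB}
For every $h$, Conjecture~\ref{conj} holds in each degree $2k$ in which all irreducible constituents of $H^{2k}(X)$ have at most two rows. In particular, it holds
\begin{enumerate}
\item for all $k$, if $h$ is abelian, that is, if $G_h$ has no three pairwise nonadjacent vertices;
\item for $k<2m$ and for $k>\dim X-2m$, if $h(i)\ge\min(i+m,n)$ for all $i$.
\end{enumerate}
\end{thmx}

The case $m=1$ of (2) contains the main theorem of \cite{CHL2}. We do not prove Conjecture~\ref{conj} in general. The smallest cases not covered are given in Remark~\ref{rem:open}.

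The proofs in \cite{CHL1,CP} compute the action of simple reflections on the classes $\sigma_w$. For Theorem~\ref{thmA} we instead construct classes of complementary degree which are visibly permuted by $\Sn$. We then show that they pair triangularly with the $\sigma_w$, by integrating along a tower of projections.

Projections to partial flags were used by Abreu and Nigro \cite{AN} and by Kiem and Lee \cite{KL} to study the character of the dot action. The factors of our classes are of the kind considered in \cite{AHM,AMS,HPT}. The multiplicities in our dimension count agree with those found by Tom \cite{Tom} for almost-$K$-chains. Theorem~\ref{thmB} uses Gasharov's tableaux \cite{Ga}, and its partitions come from removing sinks, as in the work of Harada and Precup \cite{HP}.

Section~\ref{sec:pre} collects background. In Section~\ref{sec:cells} we describe the cell closures for near-clique chains and compute integrals over their fibers. Section~\ref{sec:dec} defines the classes $\hs_w$, and Section~\ref{sec:proof} proves Theorem~\ref{thmA}. Section~\ref{sec:two} proves Theorem~\ref{thmB} and depends only on Section~\ref{sec:pre}.

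\section{Preliminaries}\label{sec:pre}

We write $e_1,\dots,e_n$ for the standard basis and $\C^I$ for the span of the $e_j$ with $j\in I$. The symbol $\one(\cdot)$ is $1$ if the enclosed statement holds and $0$ otherwise.

\subsection{Hessenberg varieties and the dot action}\label{ss:dot}
The diagonal torus $T$ acts on $X$, with fixed points indexed by $\Sn$. The tangent weights at $u$ are $t_{u(i)}-t_{u(j)}$, for the edges $j<i$ of $G_h$ \cite{DPS}. An equivariant class is determined by its values $f(u)\in\C[t_1,\dots,t_n]$, and the dot action is
\[
(v\cdot f)(u)=f(v^{-1}u)(t_{v(1)},\dots,t_{v(n)}).
\]
Ordinary cohomology is obtained by setting all $t_j=0$. The first Chern class $x_i$ of $V_i/V_{i-1}$ has values $t_{u(i)}$, so it is invariant. By the localization formula, the Poincar\'e pairing $\langle\ ,\ \rangle$ on $H^*(X)$ is also invariant.

We shall use varieties of partial flags defined by conditions $SV_j\subset V_i$ with $j<i$. The preimage of such a variety in the full flag variety is a regular semisimple Hessenberg variety, fibered over it in products of flag varieties. Hence it is smooth and irreducible. Its tangent weights are those of the preimage, with the weights of the fiber omitted.

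In such a variety, consider the flags which split along $\C^n=\C^I\oplus\C^{[n]\setminus I}$, with prescribed dimensions of the summands. We call this a \emph{split locus}. It is a union of components of the fixed locus of a one-parameter subgroup, and so it is smooth. At each of its fixed points, its class is the product of the tangent weights $t_i-t_j$ with exactly one of $i,j$ in $I$. It follows that $v\in\Sn$ carries the class of a split locus for $I$ to the corresponding class for $v(I)$.

\subsection{Minus cells}
The minus cell $\Omega_w^\circ$ is the intersection of $X$ with the opposite Schubert cell $B^-\dot wB/B$. Let $\Omega_w$ be its closure, and let $\sigma_w^T$ and $\sigma_w$ be the equivariant and ordinary classes of $\Omega_w$.

Let $o(w)$ be the orientation of $G_h$ in which each edge points to the larger value of $w$. Let $G_w$ be the subgraph formed by its edges $j\to i$ with $j<i$. We write $j\reach i$ if $i$ is reachable from $j$ in $G_w$, allowing $i=j$. The next lemma is a form of the description in \cite[Section~3]{CHL1}.

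\begin{lemma}\label{lem:cell}
Put $S_w=\diag(c_{w(1)},\dots,c_{w(n)})$. The points of $\Omega_w^\circ$ are the flags $\dot wgB$, where $g$ is lower unitriangular, $g^{-1}S_wg=S_w+(n_{ij})$, and $(n_{ij})$ is an arbitrary matrix supported on the edges $j\to i$ of $G_w$. Both $g_{ij}$ and $(g^{-1})_{ij}$ vanish unless $j\reach i$. If $j\reach i$, then $g_{ij}\neq0$ at a general point.
\end{lemma}

\begin{proof}
The opposite Schubert cell is parametrized by the group of lower unitriangular $g$ with $g_{ij}=0$ for $w(i)<w(j)$. The matrix equation reads
\[
(c_{w(i)}-c_{w(j)})g_{ij}=\sum_{j<l\le i}g_{il}n_{lj}.
\]
It gives a bijection from this group to its Lie algebra. The Hessenberg condition says that $n_{ij}=0$ for $i>h(j)$. Solving recursively expresses $g_{ij}$ as a sum, over the paths from $j$ to $i$ in $G_w$, of distinct monomials with nonzero coefficients. The assertion about $g^{-1}$ follows because $\reach$ is transitive.
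\end{proof}

In particular, $\dim\Omega_w$ is the number of edges of $G_w$. We recall the following from \cite[Section~2 and Theorem~B]{CHL1} and \cite[Section~3]{CHL2}.

\begin{proposition}\label{prop:CHL}
\begin{enumerate}
\item The $\sigma_w^T$ form a basis of $H_T^*(X)$ over $\C[t_1,\dots,t_n]$. We have $\sigma^T_w(w)\ne0$, and $\sigma^T_w(u)=0$ unless $u\ge w$ in the Bruhat order.
\item If $w^{-1}(i)$ and $w^{-1}(i+1)$ are not adjacent in $G_h$, then $s_i\cdot\sigma_w=\sigma_{s_iw}$.
\item Each acyclic orientation of $G_h$ equals $o(w)$ for exactly one $w\in\G$. If $o(u)=o(w)$, then $\sigma_u\in\Sn\cdot\sigma_w$.
\end{enumerate}
\end{proposition}

\subsection{Two lemmas}

\begin{lemma}\label{lem:tower}
Let $X_N\to\dots\to X_0\to X_{-1}=\mathrm{pt}$ be morphisms of projective varieties. Let $\Omega\subset X_N$ be an irreducible subvariety with images $\Omega^s\subset X_s$, and let $F_s$ be a general fiber of $\Omega^s\to\Omega^{s-1}$. Let $f_s\in H^{2k_s}(X_s)$.
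\begin{enumerate}
\item If $k_s=\dim F_s$ for all $s$, then $\int_\Omega\prod_s f_s=\prod_s\int_{F_s}f_s$.
\item If $k_s<\dim F_s$ for the largest $s$ with $k_s\ne\dim F_s$, then $\int_\Omega\prod_sf_s=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Push $f_s\cap[\Omega^s]$ forward to $\Omega^{s-1}$. The result is $(\int_{F_s}f_s)[\Omega^{s-1}]$ if $k_s=\dim F_s$. It vanishes for dimension reasons if $k_s<\dim F_s$. Now apply the projection formula repeatedly.
\end{proof}

The second lemma is the theorem of Gottlieb and Kantor on the rank of inclusion matrices.

\begin{lemma}[\cite{Go,Ka}]\label{lem:GK}
If $\ell\le\min(i,j)$, then the following map is surjective:
\[
M^{(i,j)}\to M^{(\ell,\,i+j-\ell)},\qquad (P,Q)\mapsto\sum_{C\subset P,\ |C|=\ell}\bigl(C,\ Q\cup(P\setminus C)\bigr).
\]
\end{lemma}

We describe this map by saying that $P$ \emph{keeps $\ell$ elements and passes the rest to} $Q$.

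\section{Minus cells of near-clique chains}\label{sec:cells}

In Sections~\ref{sec:cells}--\ref{sec:proof}, $G_h$ is a near-clique chain. Thus there are $1=v_0<v_1<\dots<v_r=n$ such that every edge lies in one of the \emph{blocks} $[v_{s-1},v_s]$. Each block becomes a clique when its first or its last vertex is deleted. When discussing block $s$, we write
\[
p=v_{s-1},\quad q=v_s,\quad Z=[p+1,q-1],\quad z=|Z|,\quad
a=\begin{cases}z+1&\text{if the block is complete,}\\ z&\text{otherwise.}\end{cases}
\]
The block imposes the conditions
\begin{equation}\label{eq:cond}
SV_{q-1}\subset V_q,\qquad\text{and, if it is not complete,}\quad SV_p\subset V_{q-1}.
\end{equation}
A vertex of $Z$ is \emph{full} if it is adjacent to both $p$ and $q$. If all vertices of $Z$ are full, there are no other conditions. Otherwise $Z$ is the union of nonempty intervals $Z'=[p+1,b]$ and $Z''=[b+1,q-1]$, and there are two possibilities.
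\begin{itemize}
\item \emph{Type R:} $[p,q-1]$ is a clique, the full vertices form $Z''$, and we also require $SV_b\subset V_{q-1}$.
\item \emph{Type L:} $[p+1,q]$ is a clique, the full vertices form $Z'$, and we also require $SV_p\subset V_b$.
\end{itemize}

\subsection{Reachability}
Fix $w\in\Sn$, and order $Z$ from low to high by the values of $w$.

\begin{definition}
The block is \emph{open} if $p\reach q$, and \emph{closed} otherwise. Its \emph{state} consists of this information and the two numbers
\[
\alpha=\#\{l\in Z\mid p\reach l\},\qquad \beta=\#\{l\in Z\mid l\reach q\}.
\]
The \emph{rectified order} on $Z$ is obtained as follows. In type R with $\beta>0$, move the $\beta$th lowest vertex to the bottom. In type L with $\alpha>0$, move the $\alpha$th highest vertex to the top. In all other cases keep the order.

An order on $Z$ is \emph{exceptional} if the block has type R and the lowest vertex is not full, or if it has type L and the highest vertex is not full. A block with exceptional rectified order is called \emph{R-exceptional} or \emph{L-exceptional}, according to its type.
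\end{definition}

\begin{lemma}\label{lem:states}
The possible states are those with $0\le\alpha,\beta\le z$ and
\[
\alpha+\beta\le z\ \text{ if closed},\qquad \alpha+\beta\ge 2z+1-a\ \text{ if open}.
\]
An acyclic orientation of the block is determined by its state and its rectified order. A nonexceptional order occurs with every state. An exceptional order occurs exactly with the closed states having $\beta=0$ in type R, or $\alpha=0$ in type L.
\end{lemma}

\begin{proof}
The vertices of $Z$ reachable from $p$ are the $\alpha$ highest, and the lowest of these is adjacent to $p$. The vertices reaching $q$ are the $\beta$ lowest, and the highest of these is adjacent to $q$. Conversely, any two such segments determine the directions of the edges between $\{p,q\}$ and $Z$.

If $p$ and $q$ are not adjacent, the resulting orientation is acyclic, and it is open exactly when the segments overlap. If the block is complete, the edge $\{p,q\}$ can point to $q$ when $\alpha+\beta\ge z$, and to $p$ when $\alpha+\beta\le z$. Finally, the adjacency requirements say precisely that the vertex moved by rectification is full.
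\end{proof}

For $0\le s\le r$, define
\[
d_s=\#\{j>v_s\mid v_s\reach j\},\quad
J_s=\{w(j)\mid j\le v_s\text{ or }v_s\reach j\},\quad
K_s=\{w(j)\mid j<v_s,\ j\not\reach v_s\}.
\]
Then $|J_s|=v_s+d_s$ and $d_r=0$. For a closed block we have
\[
d_{s-1}=\alpha,\qquad J_{s-1}\subset K_s\subset J_s,\qquad |K_s|=q-1-\beta.
\]
For an open block we have $d_{s-1}=\alpha+1+d_s$, and we put
\[
E_s=J_s\setminus J_{s-1},\qquad \eps=|E_s|=z-\alpha.
\]
Finally, set $D_0=d_0$ and
\[
D_s=\beta+d_s\ \text{ for a closed block},\qquad D_s=\beta+a-z-1\ \text{ for an open block}.
\]
By Lemma~\ref{lem:states}, the open states correspond to the pairs $(\eps,D_s)$ with $0\le\eps\le D_s\le a-1$.

Lemma~\ref{lem:cell} shows that
\begin{equation}\label{eq:KJ}
\C^{K_s}\subset V_{v_s-1}\quad\text{and}\quad V_{v_s}\subset\C^{J_s}\qquad\text{on }\Omega_w.
\end{equation}
It also shows that, at a general point, $\C^{J_s}$ is the smallest coordinate subspace containing $V_{v_s}$.

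\subsection{A tower of projections}
For $0\le s\le r$, let $X_s$ be the variety of partial flags
\[
(V_1,\ V_{v_1-1},V_{v_1},\ \dots,\ V_{v_s-1},V_{v_s})
\]
satisfying \eqref{eq:cond} for the first $s$ blocks. Let $X_{r+1}$ be obtained from $X_r$ by adding the subspace $V_b$, with its condition, for each block of type R or L. Put $X_{r+2}=X$. We write $\Omega_w^s$ for the image of $\Omega_w$ in $X_s$, and $F_s=F_s(w)$ for a general fiber of $\Omega_w^s\to\Omega_w^{s-1}$.

\begin{lemma}\label{lem:top}
\begin{enumerate}
\item $F_{r+2}$ is a product of Schubert varieties in full flag varieties. They are indexed by the orders that $w$ induces on the sets $Z$, or on $Z'$ and $Z''$ in types R and L.
\item $F_{r+1}$ is a product of Schubert varieties in the Grassmannians $\mathrm{Gr}(|Z'|,V_{q-1}/V_p)$. They are indexed by the positions of $Z'$ in the rectified orders.
\item $\sum_{s=0}^r\dim F_s=\sum_{s=0}^rD_s$.
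\end{enumerate}
The Schubert indices in \textup{(1)} and \textup{(2)}, together with the states, determine $o(w)$.
\end{lemma}

\begin{proof}
Take a general point $\dot wgB$ of $\Omega_w^\circ$. Over its image in $X_r$, the fiber of $B^-\dot wB/B$ is a product of Schubert cells in the flag varieties of the spaces $V_{q-1}/V_p$. In the reference flag $W_\bullet$, the space $W_j$ is spanned by the columns of $\dot wg$ indexed by the $j$ highest vertices of $Z$. The remaining Hessenberg conditions involve only the subspaces $V_b$. This gives (1).

In type R, the condition is that $V_b/V_p$ lie in the kernel $H$ of the linear form $(n_{ql})_{l\in Z}$. It is vacuous if $\beta=0$. If $\beta>0$, then $H$ contains $W_{z-\beta}$ but not $W_{z-\beta+1}$. The subspaces in the Schubert cell that lie in $H$ therefore form a Schubert cell for the flag consisting of the $W_j\cap H$ and the whole space. Its index is given by the rectified order.

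In type L, the condition is that $V_b/V_p$ contain the vector $(n_{lp})_{l\in Z}$. This vector is zero if $\alpha=0$, and lies in $W_\alpha\setminus W_{\alpha-1}$ otherwise. The dual argument applies, and (2) follows.

Rectification lowers the number of pairs in $Z'\times Z''$ whose first member is lower than the second. In type R the decrease is $\beta$ minus the number of edges of $G_w$ from $Z$ to $q$. In type L it is $\alpha$ minus the number of edges from $p$ to $Z$. Counting the edges of $G_w$ thus gives
\[
\dim\Omega_w-\dim F_{r+2}-\dim F_{r+1}=\sum_{\text{all blocks}}(\alpha+\beta)+\sum_{\text{open blocks}}(a-z).
\]
The recursion for $d_s$ gives $d_0+\sum_{\text{closed}}d_s=\sum\alpha+\#\{\text{open blocks}\}$, so the right side is $\sum_sD_s$. This proves (3). The last assertion holds because the state tells us how to undo the rectification.
\end{proof}

\subsection{Integrals over the fibers}
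Fix a block $s$. We regard $F_s$ as a subvariety of
\[
Y=\{V_{q-1}\subset V_q\mid SV_{q-1}\subset V_q\}.
\]
The split loci $\Delta_j=\{e_j\in V_{q-1}\}$ and $\Delta'_j=\{V_q\subset\C^{[n]\setminus\{j\}}\}$ are disjoint divisors in $Y$, the second being empty if $q=n$. Put
\[
\xi=x_q,\qquad y_j=[\Delta_j],\qquad \bar y_j=-[\Delta'_j],\qquad y_C=\prod_{j\in C}y_j,\qquad \bar y_C=\prod_{j\in C}\bar y_j.
\]
Let $\theta_i$ be the $i$th Chern class of $V_{q-1}$. Equivariantly, both $y_j$ and $\bar y_j$ take the value $t_{u(q)}-t_j$ at the fixed points $u$ of their divisors. Comparing values at fixed points and then setting $t=0$, we obtain
\begin{equation}\label{eq:rel}
y_j+\bar y_j=\xi,\qquad y_j\bar y_j=0,\qquad \sum_i\theta_i=(1+\xi)^{q-1-n}\prod_{j=1}^n(1+\xi-y_j).
\end{equation}
For a homogeneous polynomial $f$ in $\xi,y_1,\dots,y_n$ and a set $U\subset[n]$, let $f\{U\}$ be its value at $\xi=1$, $y_j=\one(j\in U)$. With $\theta_i$ written as in \eqref{eq:rel}, we have
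\begin{equation}\label{eq:theta}
\theta_i\{U\}=\binom{q-1-|U|}{i}.
\end{equation}

\begin{proposition}\label{prop:fibers}
We have $\dim F_s=D_s$ for $0\le s\le r$. Moreover:
\begin{enumerate}
\item If block $s$ is closed, then $F_s=\{(V_{q-1},V_q)\in Y\mid \C^{K_s}\subset V_{q-1},\ V_q\subset\C^{J_s}\}$ and $\Omega^s_w=\Omega_w^{s-1}\times F_s$.
\item If block $s$ is open, put $\gamma=\max(0,z+1-d_{s-1})=\eps-\min(\eps,d_s)$. There is a constant $\eta\neq0$ such that, for every homogeneous polynomial $f$ of degree $D_s$ in $\xi,y_1,\dots,y_n$,
\[
\int_{F_s}f=\eta\sum_{U\subset E_s,\ |U|\ge\gamma}(-1)^{|U|}f\{J_{s-1}\cup U\}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that $\dim F_s\le D_s$. For $s=0$ this follows from \eqref{eq:KJ}. For a closed block, \eqref{eq:KJ} shows that $F_s$ lies in the variety displayed in (1). That variety is an analogue of $Y$ for the space $\C^{J_s\setminus K_s}$. So it is smooth and irreducible, of dimension $|J_s\setminus K_s|-1=D_s$.

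Now let the block be open, and write $J=J_{s-1}$, $E=E_s$ and $D=D_s$. Note that $\gamma=\max(0,q-|J|)$. We claim that the following hold in $H^*(F_s)$.
\begin{itemize}
\item[(i)] $\bar y_j=0$ for $j\in J$, and $y_j=0$ for $j\notin J\cup E$.
\item[(ii)] $\bar y_{E\setminus U}=0$ if $U\subset E$ and $|U|<\gamma$.
\item[(iii)] $\xi^{D-\eps+1}y_U=0$ if $U\subset E$ and $|U|\ge\gamma$.
\end{itemize}
On $F_s$ the space $V_p$ is fixed, the smallest coordinate subspace containing it is $\C^J$, and $V_p\subset V_q\subset\C^{J\cup E}$. Hence the divisors in (i) miss $F_s$. The divisors in (ii) have no common point on $F_s$, because $|J\cup U|<q$.

For (iii), consider
\[
\Phi(\zeta)=\det\bigl(S-\zeta\colon V_{q-1}/V_{p-1}\to V_q/V_p\bigr).
\]
This is a polynomial in $\zeta$. Its coefficients are sections of a line bundle with first Chern class $x_q-x_p$, which restricts to $\xi$ on $F_s$. In the coordinates of Lemma~\ref{lem:cell},
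\[
\Phi(\zeta)=\sum_\pi\pm\prod_{(j\to i)\in\pi}n_{ij}\prod_{l\in Z\setminus\pi}(c_{w(l)}-\zeta),
\]
where $\pi$ runs over the paths from $p$ to $q$ in $G_w$. Thus on $\Omega_w$ it has degree at most $a-1$. It is divisible by the factors belonging to the $\eps+(z-\beta)$ vertices of $Z$ that lie on no such path. The quotient has degree at most $D-\eps$. So the locus $\{\Phi\equiv0\}$ in $F_s$ is cut out by $D-\eps+1$ sections of our line bundle.

Take a point of this locus, and a number $\zeta$ that is not an eigenvalue of $S$. There is $v\in V_{q-1}\setminus V_{p-1}$ with $(S-\zeta)v\in V_p$. Since $SV_{p-1}\subset V_p$, we get
\[
(S-\zeta)^{-1}V_p=V_{p-1}+\C v\subset V_{q-1}.
\]
The operators $(S-\zeta)^{-1}$ span the diagonal matrices, so $\C^J\subset V_{q-1}$. If $|U|\ge\gamma$, then $|J\cup U|\ge q$, and the point cannot lie on all the $\Delta_j$ with $j\in U$. When sections of line bundles have no common zero, the product of the first Chern classes vanishes. This proves (iii).

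By (i) and \eqref{eq:rel}, a homogeneous polynomial $f$ of degree $N\ge\eps$ restricts on $F_s$ to
\begin{equation}\label{eq:expand}
\sum_{U\subset E}f\{J\cup U\}\ \xi^{N-\eps}\,y_U\,\bar y_{E\setminus U}.
\end{equation}
By (ii) and (iii), this vanishes for $N>D$. The class $-2\theta_1-\xi$ is ample on $Y$, so $\dim F_s\le D$.

Lemma~\ref{lem:top}(3) now forces $\dim F_s=D_s$ for all $s$, and (1) follows by irreducibility.

For (2), put $\eta_U=\int_{F_s}\xi^{D-\eps}y_U\bar y_{E\setminus U}$. By (ii), $\eta_U=0$ for $|U|<\gamma$. For $|U|\ge\gamma$ and $j\in E\setminus U$, relation (iii) and $y_j+\bar y_j=\xi$ give $\eta_U+\eta_{U\cup\{j\}}=0$. Hence $\eta_U=(-1)^{|U|}\eta$ for $|U|\ge\gamma$, and \eqref{eq:expand} gives the formula. We have $\eta\ne0$ because the top power of an ample class has nonzero integral.
\end{proof}

\begin{corollary}\label{cor:open}
Let block $s$ be open, and let $C\subset[n]$ satisfy $\gamma+|C|\le\eps$. Then
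\[
\int_{F_s}\theta_\gamma\,\bar y_C\,\xi^{D_s-\gamma-|C|}=\eta\cdot\one(C\subset E_s\text{ and }\gamma+|C|=\eps).
\]
\end{corollary}

\begin{proof}
By \eqref{eq:theta}, $\theta_\gamma\{J_{s-1}\cup U\}=\binom{\gamma-1-|U|}{\gamma}$, which vanishes for $|U|<\gamma$. So the sum in Proposition~\ref{prop:fibers}(2) may be extended to all $U\subset E_s$. It then annihilates every polynomial of degree less than $\eps$ in the functions $\one(j\in U)$. Our integrand gives a polynomial of degree at most $\gamma+|C\cap E_s|$, which proves the vanishing. In the remaining case only $U=E_s\setminus C$ contributes, and its term is $(-1)^\gamma\binom{-1}{\gamma}=1$.
\end{proof}

For $p\le|I|\le q-1$, let $\chi_I$ be the class of the split locus $\{V_p\subset\C^I\subset V_{q-1}\}$ in $X_s$. This locus has codimension $a$. At each of its fixed points $u$,
\begin{equation}\label{eq:chi}
\chi_I(u)=(t_{u(q)}-t_{u(p)})^{a-z}\prod_{j\in u(Z)\cap I}(t_{u(q)}-t_j)\prod_{j\in u(Z)\setminus I}(t_j-t_{u(p)}).
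\end{equation}

\begin{proposition}\label{prop:closed}
Let block $s$ be closed, and put $K=K_s$. Then $\theta_i$ vanishes on $F_s$ for $i>\beta$, and $\eta=\int_{F_s}\theta_\beta\xi^{d_s}$ is nonzero. Moreover:
\begin{enumerate}
\item If $|C|\le d_s$, then
\[
\int_{F_s}\theta_\beta\, y_C\,\xi^{d_s-|C|}=\eta\cdot\one(C\subset K),\qquad
\int_{F_s}\theta_\beta\,\bar y_C\,\xi^{d_s-|C|}=\eta\cdot\one(C\cap K=\emptyset).
\]
\item If $D_s\ge a$ and $p\le|I|\le|K|$, then $\int_{F_s}\chi_I\,\xi^{D_s-a}=\eta\cdot\one(I=K)$.
\end{enumerate}
\end{proposition}

\begin{proof}
On $F_s$, the $\theta_i$ are the Chern classes of the bundle $V_{q-1}/\C^K$, which has rank $\beta$. For $j\in K$ we have $\bar y_j=0$ on $F_s$. For $j\notin K$, the bundle has a nowhere vanishing section on the divisor $F_s\cap\Delta_j$, so $\theta_\beta y_j=0$. With \eqref{eq:rel} this gives (1).

Take $C\subset J_s\setminus K$ of size $d_s$. The divisors $\Delta'_j$, $j\in C$, meet $F_s$ properly, in the space $\mathbb P^\beta$ of hyperplanes of $\C^{J_s\setminus C}/\C^K$. There $\theta_\beta$ is, up to sign, the class of a point. Hence $\eta\ne0$.

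For (2), Proposition~\ref{prop:fibers}(1) lets us use the fiber over the fixed point $w$. It is smooth and $T$-stable. At its fixed points $u$ we have $u([p])=w([p])$, $u(p)=w(p)$ and $K\setminus w([p])\subset u(Z)$. If $I=K$, then \eqref{eq:chi} shows that $\chi_I$ restricts to $\theta_\beta\xi^{a-\beta}$ in ordinary cohomology. The integral is then $\eta$.

If $I\ne K$, choose $j\in K\setminus I$. If $j\in w([p])$, the split locus misses the fiber. Otherwise every value of $\chi_I$ on the fiber is divisible by $t_j-t_{w(p)}$. The integral is a constant, and the denominators in the localization formula involve only the $t_i$ with $i\in J_s\setminus K$. Setting $t_j=t_{w(p)}$ shows that it is zero.
\end{proof}

\section{Permutation module decompositions}\label{sec:dec}

\subsection{Erasing marks}
Let $w\in\G$. Call a closed nonexceptional block \emph{short} if $D_s<a$, and \emph{long} if $D_s\ge a$.

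We consider tabloids $\bC=(C_0,\dots,C_r)$ and write $I_s=C_0\cup\dots\cup C_s$. For each L-exceptional block, $C_s$ is further divided into two rows $C'_s$ and $C''_s$.

\begin{definition}
The set $\E(w)$ of \emph{erasures} of $w$ consists of the tabloids that satisfy the following condition for every block $s$.
\begin{center}
\begin{tabular}{ll}
\toprule
block $s$& condition\\
\midrule
open& $C_s\subset E_s$ and $|C_s|=\min(\eps,d_s)$\\
short& $C_s\cap K_s=\emptyset$ and $|C_s|=d_s$\\
long or R-exceptional& $I_{s-1}=K_s$\\
L-exceptional& $I_{s-1}=J_{s-1}$, $C'_s\subset K_s$ and $|C'_s|=\min(z-\beta,d_s)$\\
\bottomrule
\end{tabular}
\end{center}
\end{definition}

If we choose $C_r,\dots,C_1$ in this order, then $J_s\subset I_s$ holds at every stage. So each choice is possible, and the sizes of the rows do not depend on the choices. Let $\lambda(w)$ be the list of these sizes. Fix a tabloid $\bC_w$ of shape $\lambda(w)$, and define
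\begin{equation}\label{eq:hat}
\hs_w=\sum_{u\in\Sn,\ u^{-1}\bC_w\in\E(w)}u\cdot\sigma_w .
\end{equation}
Define $\hs_w^T$ from $\sigma_w^T$ in the same way. Both classes are fixed by the stabilizer of $\bC_w$. The following theorem is proved in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:main}
Let $G_h$ be a near-clique chain.
\begin{enumerate}
\item $M(\hs_w)\cong M^{\lambda(w)}$ for every $w\in\G$.
\item $H^{2k}(X)=\bigoplus_{w\in\G^k}M(\hs_w)$ for every $k$.
\item The $\Sn$-orbits of the classes $\hs^T_w$, $w\in\G$, form a basis of $H_T^*(X)$ over $\C[t_1,\dots,t_n]$.
\end{enumerate}
\end{theorem}

\begin{example}
For the permutohedral variety, block $s$ is the edge $\{s,s+1\}$. It is closed when $s$ is a descent of $w$. It is short when, in addition, $s=n-1$ or $s+1$ is a descent. There is one erasure, obtained by cutting the word $w$ at its remaining descents. So \eqref{eq:hat} is a symmetrization over a Young subgroup. This is Chow's rule as used in \cite{CHL1}, with left and right exchanged.
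\end{example}

\begin{example}
Let $h=(3,3,5,5,5)$, so that $G_h$ consists of two triangles with a common vertex. For $w=45231$ both blocks are short, with $K_1=\{4,5\}$, $d_1=1$ and $d_2=0$. There are three erasures, in which $C_1$ is $\{1\}$, $\{2\}$ or $\{3\}$. We may take $\hs_w=\sum_{u^{-1}(1)\le3}u\cdot\sigma_w$, and this class generates $M^{(4,1)}$. Running through all $36$ elements of $\G$ gives
\[
H^*(X)\cong (M^{(5)})^{\oplus20}\oplus(M^{(4,1)})^{\oplus12}\oplus(M^{(3,2)})^{\oplus4}.
\]
\end{example}

\subsection{Two properties of erasures}

\begin{proposition}\label{prop:gen}
The element $\tau_w=\sum_{\bC\in\E(w)}\bC$ generates the module $M^{\lambda(w)}$.
\end{proposition}

\begin{proof}
Start with the single tabloid whose rows are $B_0=J_0$, the sets $E_s$ for the open blocks, and the sets $A_s=K_s\setminus J_{s-1}$ and $B_s=J_s\setminus K_s$ for the closed blocks. It generates its permutation module. We transform it into $\tau_w$ by surjective homomorphisms.

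For a block $s$, let $s^-$ be the largest index less than $s$ that is zero or belongs to a closed block. We treat the blocks in the order $r,\dots,1$.
\begin{itemize}
\item If block $s$ is open, let $E_s$ keep $\min(\eps,d_s)$ elements and pass the rest to $B_{s^-}$.
\item If it is long or R-exceptional, merge $A_s$ into $B_{s^-}$.
\item If it is short, merge $A_s$ into $B_{s^-}$. Then let $B_s$ keep $d_s$ elements and pass the rest to $B_{s^-}$.
\item If it is L-exceptional, let $A_s$ keep $\min(z-\beta,d_s)$ elements and pass the rest to $B_s$.
\end{itemize}
The rows of index $s$ that remain are named $C_s$, or $C'_s$ and $C''_s$ in the last case. By induction, once block $s$ has been treated, the row $B_{s^-}$ has gained exactly the set $I_{s-1}\setminus J_{s-1}$. In particular $B_s=I_s\setminus K_s$ when a closed block $s$ is reached. Comparing with the definition of $\E(w)$, we see that the final result is $\tau_w$.

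Merging two rows is surjective. For the other steps we check the hypothesis of Lemma~\ref{lem:GK}. We have $|B_{s^-}|>d_{s^-}\ge d_{s-1}$. For an open block this suffices, since $d_{s-1}>d_s$. For a closed block we have $|B_s|>d_s$ and $|A_s|=z-\alpha-\beta$. This settles the L-exceptional case, where $\alpha=0$. For a short block, the receiving row has at least $(\alpha+1)+(z-\alpha-\beta)\ge a-\beta>d_s$ elements.
\end{proof}

\begin{proposition}\label{prop:count}
We have $\sum_{w\in\G}\dim M^{\lambda(w)}=n!$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:CHL}(3), we may sum over acyclic orientations, and these are chosen independently on the blocks. An orientation of blocks $s+1,\dots,r$ determines $d_s$, the sizes of the rows of these blocks, and the number $m_s=|I_s|-v_s+1>d_s$. Give it the weight $\prod1/|C|!$, taken over those rows.

We claim that the total weight of the orientations with $m_s=m$ and $d_s=d$ is a number $W_s(m)$ independent of $d\in[0,m-1]$, and that
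\[
\sum_m\frac{W_s(m)}{(m-1)!}=1.
\]
Since $m_0=|C_0|$, the case $s=0$ gives $\sum_w\dim M^{\lambda(w)}=n!\sum_m mW_0(m)/m!=n!$.

The claim is clear for $s=r$. To pass from $s$ to $s-1$, fix $m=m_s$ and one of the $z!$ rectified orders on $Z$. Put $N=m+z$ and $\ell=|C_s|$, so that $m_{s-1}=N+1-\ell$. For given row sizes in block $s$ and given $d=d_{s-1}<m_{s-1}$, we count the pairs consisting of a state and a value $d_s<m$. It suffices to prove two things. The count must be independent of $d$. The sum of the counts, weighted by $N!/\bigl((N-\ell)!\prod|C|!\bigr)$ with the product over the rows of block $s$, must equal
\begin{equation}\label{eq:sum}
\frac{N!}{z!\,(m-1)!}=\sum_{j=0}^{j_0}(N-2j)\binom Nj,\qquad j_0=\min(z,m-1).
\end{equation}
The identity \eqref{eq:sum} follows by telescoping from $(N-2j)\binom Nj=N\binom{N-1}{j}-N\binom{N-1}{j-1}$.

\emph{Nonexceptional orders.} Consider first the open and short blocks with a fixed value $D=D_s\in[0,a-1]$.
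\begin{itemize}
\item If $d\le z$, then $\ell=d_s$. The open states give $d_s=\eps-(z+1-d)\le D+d-z-1$. The short states give $d_s=D-\beta\ge D+d-z$. So each $\ell\in[0,D]$ with $\ell<m$ occurs exactly once.
\item If $d>z$, the block is open, $\ell=\eps\in[0,D]$ and $d_s=d-1-z+\ell$. The condition $d_s<m$ is equivalent to $d<m_{s-1}$, and it implies $\ell<m$.
\end{itemize}
Summing over $D$, the count is $a-\ell$ for $\ell<\min(a,m)$, and zero otherwise.

For a long block we have $\ell=m+\beta$. The condition $\alpha=d\le z-\beta$ is equivalent to $d<m_{s-1}$, and $d_s$ ranges over $[a-\beta,m-1]$. The count is $\ell-a$ for $\max(a,m)\le\ell\le N$, and zero otherwise.

Put $j=\ell$ in the first family and $j=N-\ell$ in the second. The weighted sum becomes $\sum_{j=0}^{j_0}\bigl((a-j)+(N-a-j)\bigr)\binom Nj$, as required.

\emph{R-exceptional orders.} Here $\ell=m$, $\alpha=d$, and $d_s$ is arbitrary. The count is $m$, and $m\binom Nm$ equals the left side of \eqref{eq:sum}.

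\emph{L-exceptional orders.} Here $\ell=N$ and $d=0$. For $j\le j_0$, there are $N-2j$ pairs $(\beta,d_s)$ with $\min(z-\beta,d_s)=j$. This gives the right side of \eqref{eq:sum}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $w\in\G$, and let $\bC$ be \emph{any} tabloid of shape $\lambda(w)$. We define classes $f_s\in H^*(X_s)$ of degree $2\dim F_s(w)$, for $0\le s\le r+2$. Put $f_0=(-x_1)^{d_0}$. For $1\le s\le r$, use the following table, in which the numerical data are those of $w$.
\begin{center}
\begin{tabular}{ll}
\toprule
block $s$& $f_s$\\
\midrule
open& $\theta_\gamma\,\bar y_{C_s}\,\xi^{D_s-\eps}$\\
short& $\theta_\beta\,\bar y_{C_s}$\\
long& $\chi_{I_{s-1}}\,\xi^{D_s-a}$\\
R-exceptional& $\xi^{d_s}$\\
L-exceptional& $\theta_\beta\, y_{C'_s}\,\xi^{d_s-|C'_s|}$\\
\bottomrule
\end{tabular}
\end{center}

Let $f_{r+2}$ be a polynomial in the $x_i$ that restricts, on each fiber of $X\to X_{r+1}$, to the class of the Schubert variety opposite to $F_{r+2}(w)$.

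The class $f_{r+1}$ has one factor for each block $s$ of type R or L. Let $\varphi$ be the class of the Schubert variety in $\mathrm{Gr}(|Z'|,V_{q-1}/V_p)$ opposite to the corresponding factor of $F_{r+1}(w)$. We extend classes on this Grassmannian to $X_{r+1}$ by writing them as polynomials in the Chern classes of $V_b/V_p$.
\begin{itemize}
\item If the block is not exceptional, the factor is $\varphi$.
\item If it is R-exceptional, all subspaces in the opposite Schubert variety contain a fixed line. So $\varphi$ is the top Chern class of $V_{q-1}/V_b$ times a Schubert class $\varphi'$. The factor is $\varphi'$ times the class of the split locus $\{V_{q-1}=\C^{I_{s-1}}\}$.
\item If it is L-exceptional, all these subspaces lie in a fixed hyperplane. So $\varphi$ is the top Chern class of $(V_b/V_p)^*$ times a Schubert class $\varphi'$. The factor is $\varphi'$ times the class of the split locus $\{V_p=\C^{I_{s-1}}\}$.
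\end{itemize}
These two split loci are unions of fibers of $X_{r+1}\to X_r$. Their normal bundles have Euler classes $\prod_{l\in Z''}(x_q-x_l)$ and $\prod_{l\in Z'}(x_l-x_p)$. Hence an exceptional factor restricts to $\pm\varphi$ on the fibers inside its split locus, and to zero on the others.

Pull all the classes back to $X$, and put $f_w(\bC)=\prod_sf_s$. By Section~\ref{ss:dot},
\begin{equation}\label{eq:equiv}
u\cdot f_w(\bC)=f_w(u\bC)\qquad\text{for }u\in\Sn.
\end{equation}

Next we order $\G^k$. Order the states of a block so that the closed states come first, by increasing $\beta$, and the open states follow, by increasing $\alpha$. Break ties in any fixed way. Also fix a total order on the collections of Schubert indices in Lemma~\ref{lem:top}. Write $w'\prec w$ if the list
\[
\bigl(-\dim F_{r+2},\dots,-\dim F_0;\ \text{Schubert indices};\ \text{state of block }1,\dots,\text{state of block }r\bigr)
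\]
is lexicographically smaller for $w'$ than for $w$. By Lemma~\ref{lem:top}, this is a total order.

\begin{proposition}\label{prop:tri}
Let $w,w'\in\G^k$, and let $\bC$ have shape $\lambda(w)$.
\begin{enumerate}
\item $\langle f_w(\bC),\sigma_w\rangle=\eta_w\cdot\one(\bC\in\E(w))$, where $\eta_w\ne0$ does not depend on $\bC$.
\item If $w'\prec w$, then $\langle f_w(\bC),\sigma_{w'}\rangle=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Apply Lemma~\ref{lem:tower}(1). The integrals of $f_0$ and $f_{r+2}$ are $1$. By \eqref{eq:KJ}, we have $V_{q-1}=\C^{K_s}$ on $\Omega_w$ for an R-exceptional block, and $V_p=\C^{J_{s-1}}$ for an L-exceptional block. So the integral of $f_{r+1}$ is a fixed sign if the conditions on $I_{s-1}$ hold for all exceptional blocks, and it is zero otherwise. Corollary~\ref{cor:open} and Proposition~\ref{prop:closed} give exactly the remaining conditions in the definition of $\E(w)$.

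(2) If the lists of dimensions differ, apply Lemma~\ref{lem:tower}(2). Otherwise the pairing is the product of the integrals of $f_s$ over $F_s(w')$. If the Schubert indices differ, then the integral of $f_{r+2}$ or of $f_{r+1}$ vanishes, by duality of Schubert classes.

In the remaining case, let $s$ be the first block where the states differ. We mark the data of $w'$ by primes. The numbers $D_0,\dots,D_r$ and the first $s-1$ states determine $d_0,\dots,d_{s-1}$. So $d'_{s-1}=d_{s-1}$ and $D'_s=D_s$. Given these two numbers, a closed state is determined by $\beta$, and an open state by $\alpha$. There are therefore three cases, and in each we show that $\int_{F_s(w')}f_s=0$.

\emph{Both blocks are closed, and $\beta'<\beta$.} The block of $w$ is not R-exceptional, since $\beta>0$. If it is short or L-exceptional, then $f_s$ is divisible by $\theta_\beta$, which vanishes on $F_s(w')$. If it is long, then $|I_{s-1}|=|K_s|<|K'_s|$, and Proposition~\ref{prop:closed}(2) applies.

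\emph{The block is closed for $w'$ and open for $w$.} Then $\beta'\le z-\alpha'=z-d_{s-1}<\gamma$. So $\theta_\gamma$ vanishes on $F_s(w')$.

\emph{Both blocks are open, and $\alpha'<\alpha$.} Then $\gamma'=\gamma$ and $\gamma+|C_s|=\eps<\eps'$. Corollary~\ref{cor:open} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Give $M^{\lambda(w)}$ the bilinear form $(\ ,\ )$ for which the tabloids are orthonormal. For $w\in\G^k$, define
\begin{align*}
\psi_w&\colon M^{\lambda(w)}\to M(\sigma_w),& \psi_w(\bC)&=\sum_{u\in\Sn}(\bC,u\tau_w)\,u\cdot\sigma_w,\\
\phi_w&\colon H^{2k}(X)\to M^{\lambda(w)},& \phi_w(\sigma)&=\sum_{\bC}\langle f_w(\bC),\sigma\rangle\,\bC .
\end{align*}
Both maps are $\Sn$-equivariant, the second by \eqref{eq:equiv} and the invariance of the Poincar\'e pairing. We have $\psi_w(\bC_w)=\hs_w$.

By Proposition~\ref{prop:tri}, $\phi_w\psi_{w'}=0$ for $w'\prec w$, and $\phi_w(\sigma_w)=\eta_w\tau_w$. Hence
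\[
\phi_w\psi_w(\bC)=\eta_w\sum_{u\in\Sn}(\bC,u\tau_w)\,u\tau_w .
\]
The real vectors $u\tau_w$ span $M^{\lambda(w)}$, by Proposition~\ref{prop:gen}. So $\eta_w^{-1}\phi_w\psi_w$ is positive definite.

The matrix $(\phi_w\psi_{w'})$ is thus block triangular with invertible diagonal blocks. Therefore
\[
\bigoplus_{w\in\G^k}\psi_w\colon\bigoplus_{w\in\G^k}M^{\lambda(w)}\to H^{2k}(X)
\]
is injective for every $k$. Since $\dim H^*(X)=n!$, Proposition~\ref{prop:count} shows that it is bijective. This proves (1) and (2).

The class $\hs_w^T$ is fixed by the stabilizer of $\bC_w$. So the orbits in (3) map bijectively onto a basis of $H^*(X)$. As $H_T^*(X)$ is free over $\C[t_1,\dots,t_n]$, the graded Nakayama lemma gives (3).
\end{proof}

\section{Orientations of width two}\label{sec:two}

In this section $h$ is arbitrary. The \emph{width} of an acyclic orientation is the largest size of a set of vertices no two of which are joined by a directed path. Suppose that $o(w)$ has width at most two. As long as there are two sinks, delete both of them at once. Let $\rho(w)$ be the number of such steps.

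\begin{theorem}\label{thm:two}
For every $h$ and $k$, there are submodules $N_w\subset M(\sigma_w)$ such that
\[
H^{2k}(X)=\bigoplus_{w\in\G^k}N_w,
\]
and $N_w\cong M^{(n-\rho(w),\,\rho(w))}$ whenever $o(w)$ has width at most two.
\end{theorem}

Write $i\ll j$ if $h(i)<j$. An \emph{$h$-tableau} is a bijective filling of a Young diagram with $1,\dots,n$ in which the columns increase downwards for $\ll$, and no entry is $\ll$ its left neighbor. By Gasharov's theorem \cite{Ga} and Theorem~\ref{thm:BC}, the multiplicity of the Specht module $S^\mu$ in $H^*(X)$ is the number of $h$-tableaux of shape $\mu$.

Fix a partition $\mu$ of $n$ with column lengths $\nu_1\ge\nu_2\ge\cdots$. Divide $[n]$ into intervals $L_1>L_2>\cdots$ with $|L_i|=\nu_i$, and let $\mathfrak S_\nu$ be the corresponding Young subgroup. Let $\Alt_\nu$ be its antisymmetrizer. Let $\mathbf y_\mu=\mathbf r\Alt_\nu$, where $\mathbf r$ is the row symmetrizer of a Young tableau with columns $L_1,L_2,\dots$. The Young symmetrizer $\mathbf y_\mu$ has rank one on $S^\mu$, and it kills the other irreducible modules.

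A permutation $u$ gives a coloring $\kappa_u$ of $G_h$, with $\kappa_u(j)=i$ when $u(j)\in L_i$. An $h$-tableau $\mathsf T$ of shape $\mu$ gives a proper coloring by column numbers. Choose $w_{\mathsf T}\in\Sn$ with that coloring.

\begin{lemma}\label{lem:specht}
The classes $\mathbf y_\mu\cdot\sigma_{w_{\mathsf T}}$, for the $h$-tableaux $\mathsf T$ of shape $\mu$, form a basis of $\mathbf y_\mu H^*(X)$.
\end{lemma}

\begin{proof}
The number of classes is correct, so it suffices to show that they span.

Define the \emph{height} of $u$, and of $\kappa_u$, to be $\sum_jj\,\kappa_u(j)$. It is weakly increasing in the Bruhat order. Let $\mathcal F_m$ be the span of the $\sigma_u$ of height at least $m$. By Proposition~\ref{prop:CHL}(1), $\mathcal F_m$ is the image of the equivariant classes that vanish at all fixed points of height less than $m$. Hence it is $\mathfrak S_\nu$-stable.

If $\kappa=\kappa_w$ is proper, Proposition~\ref{prop:CHL}(2) gives
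\[
\Alt_\nu\cdot\sigma_w=\sum_{u\in\mathfrak S_\nu}\sgn(u)\sigma_{uw}.
\]
Up to sign this class depends only on $\kappa$, and we call it $A_\kappa$. Different $A_\kappa$ involve disjoint sets of basis elements. By Theorem~\ref{thm:BC}, their number is $\dim\Alt_\nu H^*(X)$, so they form a basis of that space. It follows that $\Alt_\nu\mathcal F_m$ is spanned by the $A_\kappa$ of height at least $m$.

Suppose that $\kappa$ is proper of height $m$, but does not come from an $h$-tableau. Then two consecutive color classes $\kappa^{-1}(i)=\{p_1<p_2<\cdots\}$ and $\kappa^{-1}(i+1)=\{q_1<q_2<\cdots\}$ satisfy $q_j\ll p_j$ for some $j$. The set
\[
U=\{q_1,\dots,q_j,p_j,\dots,p_{\nu_i}\}
\]
consists of $\nu_i+1$ pairwise nonadjacent vertices. Choose $w$ with $\kappa_w=\kappa$ such that $R=w(U)$ is an interval, and let $\Alt_R$ be the antisymmetrizer of $\mathfrak S_R$.

By the Garnir relations \cite[Section~2.6]{Sag}, $\Alt_R\Alt_\nu$ kills $S^\mu$. So does its adjoint $\Alt_\nu\Alt_R$, and therefore $\mathbf y_\mu\Alt_R=0$. Using Proposition~\ref{prop:CHL}(2) again, we obtain
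\[
\sum_{u\in\mathfrak S_R}\sgn(u)\,\mathbf y_\mu\cdot\sigma_{uw}=0.
\]
The terms with $u\in\mathfrak S_\nu$ all equal $\mathbf y_\mu\cdot\sigma_w=\pm\mathbf rA_\kappa$. In the other terms $uw$ has height greater than $m$, because $\kappa$ gives the color $i+1$ to the $j$ smallest elements of $U$. Thus $\mathbf rA_\kappa\in\mathbf y_\mu\mathcal F_{m+1}$. Descending induction on $m$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Lemma~\ref{lem:specht}, $H^*(X)$ is the direct sum of the irreducible modules $M(\mathbf y_\mu\cdot\sigma_{w_{\mathsf T}})\cong S^\mu$, over all $h$-tableaux $\mathsf T$. Let $N_w$ be the sum of those with $o(w_{\mathsf T})=o(w)$. Proposition~\ref{prop:CHL}(3) gives $N_w\subset M(\sigma_w)$, and it gives the direct sum decomposition.

The condition $o(w_{\mathsf T})=o(w)$ means that each column of $\mathsf T$ consists of sinks of the orientation left after the earlier columns are deleted. Suppose that $o(w)$ has width at most two. Then there are never more than two sinks. So $\mathsf T$ has shape $(n-j,j)$ with $j\le\rho(w)$, and its first $j$ columns are forced.

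Each later column must consist of the smallest available sink. Indeed, suppose that it consists of $l$ while $l_0<l$ is also a sink. None of the entries from $l$ up to the one before $l_0$ is adjacent to $l_0$. Then the first entry after $l$ that is at most $l_0$ is $\ll$ its left neighbor, a contradiction.

Conversely, for each $j\le\rho(w)$ these rules produce an $h$-tableau. Let $l_1,l'_1$ be consecutive entries of the first row, and let $l_2,l'_2$ be the entries below them, when they exist. If $l'_1\ll l_1$, then $l'_1$ was already a sink when $l_1$ was chosen, although $l_1$ was the smallest one. If $l'_2\ll l_2$, then deleting $l_1$ alone leaves the three sinks $l'_1,l'_2,l_2$. Both are impossible.

Hence $N_w\cong\bigoplus_{j=0}^{\rho(w)}S^{(n-j,j)}$, which is $M^{(n-\rho(w),\,\rho(w))}$ by Young's rule.
\end{proof}

\begin{corollary}\label{cor:two}
The constituents of $H^{2k}(X)$ all have at most two rows if and only if $o(w)$ has width at most two for every $w\in\G^k$. In that case Conjecture~\ref{conj} holds in degree $2k$. This applies in cases \textup{(1)} and \textup{(2)} of Theorem~\ref{thmB}.
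\end{corollary}

\begin{proof}
If all widths are at most two, Theorem~\ref{thm:two} shows that all constituents have at most two rows. Taking $\hs_w$ to be a generator of $N_w$ proves the conjecture.

Suppose instead that $i_1<i_2<i_3$ are pairwise incomparable in $o(w)$, with $w\in\G^k$. Some $u$ with $o(u)=o(w)$ gives them three consecutive values. By Proposition~\ref{prop:CHL}(2), antisymmetrizing $\sigma_u$ over these values gives a nonzero class. So $H^{2k}(X)$ has a constituent with at least three rows.

Such a triple is pairwise nonadjacent, so it cannot exist in case (1). In case (2), there are $m$ edge-disjoint increasing paths in $G_h$ from $i_1$ to $i_2$, one through each residue class modulo $m$. There are $m$ more from $i_2$ to $i_3$. Each of these paths has an edge in each direction. Since $G_w$ has $\dim X-k$ edges and $G_h$ has $\dim X$ edges, we get $2m\le k\le\dim X-2m$.
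\end{proof}

\begin{remark}\label{rem:open}
Theorems~\ref{thmA} and~\ref{thmB} prove Conjecture~\ref{conj} in all degrees for every $h$ with $n\le6$, except $(3,4,5,5,6,6)$ and its mirror image $(2,4,5,6,6,6)$. The modules $N_w$ cannot settle the general case. For $h=(2,3,4,5,5)$ and the orientation $1\to2\leftarrow3\to4\leftarrow5$, the module $N_w$ contains $S^{(3,2)}$ twice and has no constituent with three rows. So it is not a permutation module.
\end{remark}

\end{document}
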